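# Completeness for Exact Separation Logic: Recursion and the Price of Abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact separation logic (ESL) was proved sound for mutually recursive functions by Maksimović, Cronjäger, Lööw, Sutherland and Gardner. We show that its recursion rule is incomplete, and we replace it to obtain a logic that is sound and complete relative to true arithmetic. Proofs are finite, assertions are first-order, and no ordinals are needed. Changing only the consequence rule gives a complete incorrectness separation logic with recursive functions. We also study clients of libraries known only through their specifications. Client reasoning is complete when library preconditions determine their heaps. Hiding the value of one cell already makes it Π¹₁-complete.

## 1. Known results and what is new

An exact (EX) specification describes precisely the results reachable from its precondition. It is both over-approximate (OX), as in separation logic, and under-approximate (UX), as in incorrectness logic. For a nondeterministic heap language with mutually recursive functions, Maksimović et al. [1] prove two soundness theorems:

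- **(S1)** If Γ ⊢ C : t, then the command C satisfies t under every implementation of the function specifications Γ.
- **(S2)** If ⊢ (γ,Γ), then the program γ satisfies Γ.

Their recursion rule uses measures in the computable ordinals and is justified by transfinite and Scott induction. They prove neither converse.

The strongest related completeness results I know are the following.

- **OX.** Al Ameen and Tatsuta [2] prove relative completeness, in Cook's sense [3], of separation logic with mutually recursive procedures. Hostert et al. [4] prove completeness for Iris-based logics.
- **UX without heaps.** De Vries and Koutavas [5] and O'Hearn [6] prove completeness for iterative programs, using infinitary or semantic assertions.
- **UX with heaps.** Lee and Nakazawa [7, 8] prove relative completeness of incorrectness separation logic, including arrays and pointer arithmetic. Their languages have no functions, and their proofs use infinite disjunctions and an infinitary rule. Their memory models also differ from that of [1], for example by reusing freed cells.

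I know of no completeness theorem for ESL, or for a UX separation logic with recursive functions.

Section 3 defines a system ESL⁺ with finite derivations. It has three modes, EX, OX and UX, which differ only in the consequence rule. The main theorem turns (S2) into an equivalence.

**Theorem 1 (soundness and completeness).** In each mode, for every program γ:

(a) For every finite set Γ of specifications of its functions, ESL⁺ derives ⊢ (γ,Γ) if and only if γ satisfies Γ.

(b) There is a context Γ_γ, with one specification per function, such that ⊢ (γ,Γ_γ) and, for all C and t, Γ_γ ⊢ C : t if and only if C satisfies t under γ.

All side conditions reduce effectively to true first-order arithmetic.

The change of rule is necessary.

**Theorem 2 (the original rule is incomplete).** If the recursion rule of [1] derives ⊢ (γ,Γ), then no call covered by Γ begins an infinite chain of nested calls each of which can terminate. This holds for any assertion language and any ordinals. In particular, for

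    retry() { n := nondet; if n = 0 then skip else r := retry(); return r }

that rule derives no specification with a satisfiable precondition.

The last theorem concerns the converse of (S1). Write Γ ⊨_prog C : t for the validity in (S1). Write Γ ⊨_loc C : t when the library may be any family of local relations (§2), as is customary in separation logic [9]. Call an assertion *strict* if at most one heap satisfies it once all variables are fixed. These are the "strictly exact" assertions of [10].

**Theorem 3 (modular reasoning).** Work in mode EX, with Γ finite.

(a) If Γ has a local model and all its preconditions are strict, then Γ ⊢ C : t if and only if Γ ⊨_loc C : t.

(b) For a fixed Γ₀ with one specification, which hides the value of one cell, the relation Γ₀ ⊨_loc C : t is Π¹₁-complete. Hence no finitary proof system with an oracle for arithmetic is sound and complete for it. The converse of (S1) also fails for Γ₀.

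(c) One further rule, which names library behaviours by fresh predicates, gives soundness and completeness for every Γ, for either notion of validity, relative to the theory of those predicates. For ⊨_prog, that theory reduces to arithmetic.

Parts (a) and (b) make precise the informal observation (O3) of [1], that hiding information limits client reasoning.

The proofs use several classical ideas: most general specifications [11], induction on a rigid recursion counter [12, 13], and coding of heaps [2]. The main difficulty in mode EX is that assertions can never be weakened or strengthened, and there is no conjunction rule.

## 2. Setting

### 2.1 Programs

I use the language and big-step semantics of [1]. Values are naturals, Booleans, strings, null, and finite lists of values. There are finitely many operators, computable and with decidable domains. They include =, <, +, cons, concatenation and length.

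A heap is a finite partial map from ℕ to Val ∪ {⊘}, where ⊘ marks a freed cell. A state is a store and a heap. We write h # g for disjointness and h ⊎ g for disjoint union.

The atomic commands are listed in §3. The other commands are sequencing, conditionals, while loops and calls y := f(Ē). The command x := nondet picks any natural. Allocation picks any block outside the heap's domain and fills it with null.

An execution has one of three outcomes.

- **ok** is normal termination.
- **err** arises from an undefined or ill-typed expression, an access to a freed cell, or the command error(E).
- **miss** arises from an access outside the heap's domain.

The last two abort execution and put a message in the variable `err`. A program γ is a finite set of definitions f(x̄){C_f; return r} that call only each other. The other variables z̄ of a function are local and start at null.

I adopt the following conventions.

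- Stores and valuations of logical variables are total.
- Calls name a declared function and have the right arity, so the error rules for malformed calls are omitted.
- `return E` abbreviates `r := E; return r`.
- The variable `err` does not occur in commands, preconditions, ok-postconditions or frames.

I also correct two slips in [1]. A faulting call yields the callee's final heap, as the soundness proof there assumes. The allocation axiom records x ∈ ℕ, which matters for blocks of size zero.

### 2.2 Local relations

Commands and functions denote sets of transitions (d,h) → (o,d′,h′). For a command, d and d′ are stores. For a function, d is the argument tuple and d′ is the result or error message. An input is *safe* if it has no miss transition.

A relation is *local* if it satisfies three conditions:

- **(L1)** Every transition has dom h ⊆ dom h′.
- **(L2)** If (d,h) → (o,d′,h′), o ≠ miss and g # h′, then (d,h⊎g) → (o,d′,h′⊎g).
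- **(L3)** If (d,h) is safe and (d,h⊎g) → (o,d′,h″), then h″ = h′⊎g for some transition (d,h) → (o,d′,h′).

An *interpretation* ρ assigns a local relation to each function name. Write ⟦C⟧ρ for the relation of C when calls are answered by ρ. Write B_f(ρ) for the function relation obtained by running the body of f under ρ.

For a program γ, put

  ρ₀(f) = ∅,  ρ_{k+1}(f) = B_f(ρ_k),  ρ_∞(f) = ⋃_k ρ_k(f).

The ρ_k increase with k. Terminating executions are finite, so ρ_∞(f) = B_f(ρ_∞), and ρ_∞ is the operational meaning of γ.

### 2.3 Specifications

Assertions are those of [1]. They are built from Boolean atoms, emp, E ↦ E′ and E ↦ ⊘, using first-order connectives and quantifiers, ∗, and the bounded iterated star ⊛. Boolean atoms include the type tests for Val, ℕ, Bool and List, and hold only of the empty heap. We write x, y, z, r for program variables and u, v, w, a, b, i, k for logical ones.

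A specification t = (P; Q; X) consists of a precondition, an ok-postcondition and an err-postcondition. In a function specification f(ū) : (P; Q; X), the distinct logical variables ū name the arguments. Its only program variables are `ret` in Q and `err` in X.

For each valuation θ of the logical variables, t determines a set In_θ of inputs and a set Out_θ of ok- and err-outputs. Following [1], a relation satisfies t in a given mode if the following holds for all θ.

- **OX:** if (d,h) ∈ In_θ and (d,h⊎g) → (o,d′,h″), then h″ = h′⊎g with (o,d′,h′) ∈ Out_θ.
- **UX:** if (o,d′,h′) ∈ Out_θ and g # h′, then (d,h⊎g) → (o,d′,h′⊎g) for some (d,h) ∈ In_θ.
- **EX:** both conditions hold.

A program satisfies Γ if its ρ_∞ does. Let ◁ mean ⊆ in mode OX, ⊇ in mode UX, and = in mode EX.

**Lemma 4.**

(a) For every interpretation ρ, the relations ⟦C⟧ρ and B_f(ρ) are local. So are all ρ_k(f) and ρ_∞(f).

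(b) A local relation satisfies t if and only if image(In_θ) ◁ Out_θ for all θ.

*Proof.* (a) No step shrinks the heap's domain, which gives (L1).

For (L2), a heap g disjoint from the final heap is disjoint from every intermediate heap, by (L1). Each atomic step can therefore be replayed with g added. Each call can be replayed by (L2) for ρ.

For (L3), follow the execution from h⊎g step by step, starting from h. By safety, every accessed cell lies in the smaller heap and every call has a safe input there. So each atomic step can be mirrored, and each call can be mirrored by (L3) for ρ.

Finally, the empty relation is local, and unions of local relations are local.

(b) For necessity, take g empty. For sufficiency in mode OX, the inclusion makes every input in In_θ safe, so (L3) applies. For sufficiency in mode UX, use (L1) and (L2). ∎

**Parameters.** Inside proofs, assertions may contain a constant κ ranging over ℕ. In §7.3 they may also contain predicate symbols. These parameters cannot be quantified or renamed, and side conditions must hold for all their permitted values. The given specifications in Theorems 1–3 contain no parameters.

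## 3. The system ESL⁺

### 3.1 Rules for commands

The axioms are the small axioms of [1]. A success axiom has err-postcondition False. An error axiom with precondition A is (A; False; A ∗ err = e), where e is the message prescribed by the semantics. When the command assigns x, every precondition in the table has the additional conjunct x = v.

| Command | Success pre | Success post | Error preconditions |
|---|---|---|---|
| skip | emp | emp | none |
| x := nondet | emp | x ∈ ℕ | none |
| x := E | E ∈ Val | x = E[v/x] | E ∉ Val |
| x := [E] | E ↦ w | x = w ∗ E[v/x] ↦ w | E ∉ Val; E ∈ Val∖ℕ; E ↦ ⊘ |
| [E] := E′ | E ↦ w ∗ E′ ∈ Val | E ↦ E′ | E ∉ Val; E ∈ Val∖ℕ; E ↦ ⊘; E ↦ w ∗ E′ ∉ Val |
| x := new(E) | E ∈ ℕ | x ∈ ℕ ∗ ⊛_{0≤i<E[v/x]} x+i ↦ null | E ∉ Val; E ∈ Val∖ℕ |
| free(E) | E ↦ w | E ↦ ⊘ | E ∉ Val; E ∈ Val∖ℕ; E ↦ ⊘ |
| error(E) | none | none | E ∈ Val; E ∉ Val |

A call y := f(Ē) has one error axiom for each argument position j, with precondition

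  y = v ∗ E₁ ∈ Val ∗ … ∗ E_{j−1} ∈ Val ∗ E_j ∉ Val.

Comparing the axioms with the semantics gives two facts.

- **(A1)** Every axiom is EX-valid and has a strict precondition.
- **(A2)** For an atomic command, every state either satisfies ∃v,w. A ∗ True for one of its axiom preconditions A, or has only a miss transition.

Let Fail_E be the empty-heap assertion that E does not evaluate to a Boolean and that `err` holds the corresponding message. In the following rules, the context Γ is implicit.

**Seq.** From C₁ : (P; M; X₁) and C₂ : (M; Q; X₂), infer C₁;C₂ : (P; Q; X₁ ∨ X₂).

**If.** From C₁ : (P ∗ E = true; Q₁; X₁) and C₂ : (P ∗ E = false; Q₂; X₂), infer

  if E then C₁ else C₂ : (P; Q₁ ∨ Q₂; X₁ ∨ X₂ ∨ (P ∗ Fail_E)).

**While.** From C : (J(i) ∗ i ∈ ℕ ∗ E = true; J(i+1) ∗ i ∈ ℕ; X(i)), infer

  while E do C : (J(0); ∃i∈ℕ. J(i) ∗ E = false; ∃i∈ℕ. X(i) ∨ (J(i) ∗ Fail_E)).

**Call.** If f(ū) : (P; Q; X) is in Γ, up to renaming of logical variables, infer

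  y := f(Ē) : (y = v ∗ Ē = ū ∗ P; Ē[v/y] = ū ∗ Q[y/ret]; y = v ∗ Ē = ū ∗ X).

**Frame.** Add "∗ F" to all three components, provided F mentions no variable assigned by C.

**Exists.** Existentially quantify one logical variable in all three components.

**Disj.** Take the componentwise disjunction of n ≥ 0 specifications of C.

**Cons.** From (P′; Q′; X′), infer (P; Q; X). Mode OX requires P ⇒ P′, Q′ ⇒ Q and X′ ⇒ X. Mode UX requires the three converse implications. Mode EX requires all six.

These are the command rules of [1], with the guard-error cases merged, the empty disjunction allowed, and the loop index made a logical variable. Every EX derivation is also an OX and a UX derivation.

### 3.2 The recursion rule

As in [1], write Γ ⊢ body(f) : (P; Q; X) if

  Γ ⊢ C_f : (x̄ = ū ∗ z̄ = null ∗ P; Q′; X′)

for some Q′ and X′ whose program variables are among x̄, z̄ and `err`, and which satisfy, for fresh p̄,

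  Q ⇔ ∃p̄. (Q′ ∗ ret = r)[p̄/x̄z̄]  and  X ⇔ ∃p̄. X′[p̄/x̄z̄].  (1)

Environments are derived from ⊢ (∅,∅) by the following rule.

**Rec.** Suppose ⊢ (γ,Γ), and let γ′ ⊇ γ be a program. For j = 1,…,n, let

  t_j(k) = (P_j; Q_j(k); X_j(k))

be a κ-free specification of a new function f_j. The f_j need not be distinct. Require that:

1. k is neither free in P_j nor an argument name;
2. Q_j(0) and X_j(0) are equivalent to False;
3. Γ ∪ {f_l : t_l(κ) | l ≤ n} ⊢ body(f_j) : t_j(κ+1) for every j.

Infer ⊢ (γ′,Γ′) for any finite κ-free Γ′ each of whose members follows by Cons from a member of Γ or from one of the specifications

  f_j : (P_j; ∃k∈ℕ. Q_j(k); ∃k∈ℕ. X_j(k)).

The hypotheses t_j(κ) need not be true of the functions themselves. They describe the functions cut off at call depth κ. This is the essential difference from [1], where the index restricts the inputs and every hypothesis must hold of the actual function.

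**Example.** For retry, take t(k) = (emp; ret = null ∗ k > 0; False). Assuming t(κ), the body has ok-postcondition

  r = null ∗ (n = 0 ∨ (n > 0 ∗ κ > 0)).

By (1), this becomes ret = null, which is the ok-postcondition of t(κ+1). So Rec proves retry : (emp; ret = null; False).

### 3.3 Soundness

**Lemma 5.** Fix the parameters, and let ρ be any interpretation satisfying Γ.

(a) If Γ ⊢ C : t, then ⟦C⟧ρ satisfies t.

(b) If Γ ⊢ body(f) : t, then B_f(ρ) satisfies t.

*Proof.* (a) Use induction on the derivation, together with Lemma 4(b). The axioms hold by (A1).

Images are monotone and commute with unions, which gives Cons, Exists and Disj. For Frame, apply the definition of satisfaction with g satisfying F. The truth of F is unaffected by C.

The outputs of C₁;C₂ are the non-ok outputs of C₁, together with the outputs of C₂ from the ok-outputs of C₁. Monotonicity then gives Seq. For If, split the inputs according to whether the guard is true, false or faulty.

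For While, fix θ, and let U_n be the set of states reached from J(0) by n complete iterations. Instantiating the premise at i = n shows inductively that U_n ◁ J(n). The outputs of the loop are the union over n of three sets:

- the states of U_n with false guard;
- the guard errors from U_n;
- the non-ok outputs of C from the states of U_n with true guard.

These are related by ◁ to J(n) ∗ E = false, to J(n) ∗ Fail_E, and to X(n), respectively.

For Call, fix θ, and let Σ be the set of stores satisfying y = v and Ē = ū. The inputs are the pairs (s,h) with s ∈ Σ and h satisfying P. Their image consists of the outputs (ok, s[y↦w], h′) and (o, s[err↦w], h′) with o ≠ ok. Here s ranges over Σ, and (ok,w,h′) or (o,w,h′) ranges over the image of the function's In_θ. The postconditions of Call describe the same construction applied to the function's Out_θ. The construction is monotone, so it preserves ◁.

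(b) Project each final store to the value of r for outcome ok, and to the value of `err` otherwise. This maps the image of the body's precondition onto the image of In_θ under B_f(ρ). By (1), it maps the outputs described by Q′ and X′ onto Out_θ. Projection preserves ◁. ∎

This proof does not depend on assertions being first-order. It also covers the command rules as presented in [1], under the conventions of §2. Their loop rules supply the premises for each n separately. Their admissible transformations of specifications are Frame, Exists, Disj, Cons and renaming.

**Lemma 6.** If ⊢ (γ,Γ), then γ satisfies Γ.

*Proof.* Consider an application of Rec, and assume inductively that γ satisfies Γ. Define interpretations σ_n that give the old functions their meaning in γ. For new functions f, put σ₀(f) = ∅ and σ_{n+1}(f) = B_f(σ_n). Old functions never call new ones, so ⋃σ_n is the meaning of γ′.

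We claim that σ_n satisfies every t_j(n). For n = 0, both the image and the postconditions are empty. The inductive step is Lemma 5(b) with κ = n and ρ = σ_n.

The input sets do not depend on n. Taking the union over n in Lemma 4(b) therefore proves the limit specifications. Finally, Cons preserves satisfaction. ∎

## 4. Expressiveness

A *formula* is a first-order formula over values, built from Boolean atoms. For a formula φ, write ⟨φ⟩ for the assertion emp ∧ φ. List indexing is definable, since a_i = w holds exactly when a = p·(w:q) for some lists p and q with |p| = i.

Code a heap by the list of its cells in increasing address order, using [l,w] for a live cell and [l] for a freed one. Formulas can say that a is a code and what the coded heap holds at an address. They can therefore define disjoint union, update and allocation on codes.

An interpretation is *definable* if each ρ(f) is defined by a formula D_f(ū,a,o,w,b). Here a and b code the initial and final heaps. If ρ depends on parameters, one formula must work for all their values.

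**Lemma 7.**

(a) Every assertion P has a formula P♭(a) saying that a codes a heap satisfying P. Conversely, every formula about the code of the current heap is expressed by an assertion.

(b) For a program γ, one formula D_f(k,ū,a,o,w,b) defines ρ_k(f) for all k. Hence ρ_κ and ρ_∞ are definable.

(c) If ρ is definable, then the ok-outputs and the err-outputs of ⟦C⟧ρ from P are expressed by assertions. So are the states reached after i iterations of a loop, with i free. These assertions need only the program variables of P and C, and `err` for the err-outputs.

*Proof.* (a) Define P♭ by induction on P. Atoms and first-order constructs translate directly. For ∗, quantify over two codes whose disjoint union is a. For ⊛, quantify over a list of codes that partition a.

Conversely, the assertion

  H(a) := ⟨a is a code⟩ ∗ ⊛_{0≤i<|a|} ∃l. ((∃w. ⟨a_i = [l,w]⟩ ∗ l ↦ w) ∨ (⟨a_i = [l]⟩ ∗ l ↦ ⊘))

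holds of exactly the heap coded by a. So ∃a. H(a) ∗ ⟨φ(a)⟩ expresses φ.

(b) Only finitely many subcommands and program variables are involved. Code a big-step judgement by a list containing its level k, its subcommand or function name, its input and its output.

These judgements are generated by finitely many rule schemes, each with at most two premises and a side condition given by a formula. A function judgement at level k+1 comes from a judgement for its body at level k. All other schemes preserve the level.

A judgement holds exactly when it ends a finite list in which every entry follows from earlier entries by some scheme. This is expressed by a formula.

(c) The same construction defines ⟦C⟧ρ on any finite set of variables containing those of C, with D_f as the side condition for calls. Other variables are unchanged. Conjoin P♭, quantify the initial values and heap code, and apply (a). For i iterations, quantify over a list of i+1 successive states. ∎

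Values can be coded by numbers, and all operators are computable. So, by (a), side conditions reduce effectively to sentences of arithmetic, with κ universally quantified.

Write **sp_ρ(P,C)** for the specification with precondition P and the two postconditions given by Lemma 7(c).

In [1], an environment is called valid if each function specification comes, via (1), from a valid specification of the body. This agrees with our definition. One direction is the projection argument of Lemma 5(b). For the other, take sp of the body under ρ_∞.

## 5. Completeness

The first lemma adapts small specifications to arbitrary preconditions without losing information.

**Lemma 8 (exact adaptation).** Let C be atomic or a call. Suppose Γ derives, in mode EX, specifications of C with strict preconditions A₁,…,A_n. If C assigns y, suppose each A_j has the conjunct y = v. Let w̄ list the logical variables of these specifications, and let P be a precondition not mentioning w̄ such that

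  P ⇒ ⋁_j ∃w̄. A_j ∗ True.

Then Γ ⊢ C : sp_ρ(P,C) in mode EX, for every definable ρ that EX-satisfies Γ.

*Proof.* Put s° = s[y↦θ(v)], or s° = s if C assigns no variable. By Lemma 7(a), there is an assertion F_j that holds of θ,s,g exactly when there is a heap h # g with

  θ,s°,h ⊨ A_j  and  θ,s°,h⊎g ⊨ P.

It mentions neither y nor `err`, so it is a legal frame. We claim that

  A_j ∗ F_j ⇔ P ∧ (A_j ∗ True).

Both sides force s° = s. From right to left, take for h the part satisfying A_j. From left to right, strictness forces the witness h in F_j to be the part satisfying A_j, so the whole heap satisfies P.

Hence P ⇔ ⋁_j ∃w̄. A_j ∗ F_j. Frame, Exists, Disj and Cons now derive some specification with precondition P. By Lemmas 5 and 4(b), its postconditions describe exactly the image of P under ⟦C⟧ρ. One more use of Cons gives sp_ρ(P,C). ∎

Now fix a mode and two definable interpretations ρ ⊆ ρ⁺. Call a pair (P,C) *admissible* if the mode is UX, or if every state satisfying P is safe for ⟦C⟧ρ⁺, for all valuations and parameters. We need two interpretations because Rec computes results at a finite depth, while its preconditions cannot depend on that depth.

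**Lemma 9.** If Γ ⊢ C : sp_ρ(P,C) for every admissible pair in which C is a call, then the same holds for every admissible pair.

*Proof.* Use induction on C.

*Atomic commands.* Let P° express the safe states of P. By (A1), (A2) and Lemma 8 with empty context, sp_ρ(P°,C) is derivable. In modes EX and OX, P° is equivalent to P. In mode UX, the remaining states of P have only miss transitions. The postconditions are then unchanged, and Cons replaces P° by P.

*Sequence.* Let M express the ok-outputs of ⟦C₁⟧ρ from P. The pairs (P,C₁) and (M,C₂) are admissible: since ρ ⊆ ρ⁺, a miss of either under ρ⁺ would give a miss of C₁;C₂ from P under ρ⁺. Apply the induction hypothesis twice, then Seq.

*Conditional.* The pairs (P ∗ E = true, C₁) and (P ∗ E = false, C₂) are admissible. Apply the induction hypothesis twice, then If.

*Loop.* Let J(i) express the states reached from P by i complete iterations under ρ. These iterations are also possible under ρ⁺. So the body is admissible with precondition J(i) ∗ i ∈ ℕ ∗ E = true. Its ok-outputs are exactly J(i+1) ∗ i ∈ ℕ. Let X(i) express its err-outputs, and apply the induction hypothesis and While.

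In the last three cases, the resulting postconditions are those of sp_ρ(P,C), by the descriptions of outputs in the proof of Lemma 5. ∎

Next we construct a context that handles all calls. Let D_f define ρ(f). In modes EX and OX, let S_f(ū,a) say that the input coded by ū,a is safe for ρ⁺(f). In mode UX, let S_f be true. Define **G(ρ,ρ⁺)** to contain, for each f, the specification f(ū) with components

- pre: H(a) ∗ ⟨S_f(ū,a)⟩
- ok: ∃b. H(b) ∗ ⟨S_f(ū,a) ∧ D_f(ū,a,ok,ret,b)⟩
- err: ∃b. H(b) ∗ ⟨S_f(ū,a) ∧ D_f(ū,a,err,`err`,b)⟩.

By Lemma 4(b), ρ satisfies G(ρ,ρ⁺) in the chosen mode.

**Lemma 10.** For every admissible pair, G(ρ,ρ⁺) ⊢ C : sp_ρ(P,C).

*Proof.* By Lemma 9, it suffices to treat a call y := f(Ē). Split P into P₁, where all arguments evaluate, and P₂, where some argument does not. Lemma 8, applied to the argument-error axioms with empty context, handles P₂.

For P₁, choose ū, a and v fresh. Apply Call, frame with ⟨P♭(a)[v/y]⟩, and quantify ū, a and v. The resulting precondition is equivalent to

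  ∃ū,a,v. y = v ∗ Ē = ū ∗ H(a) ∗ ⟨S_f(ū,a) ∧ P♭(a)[v/y]⟩.

Admissibility makes S_f redundant, so this is equivalent to P₁. The resulting ok-postcondition is equivalent to

  ∃ū,a,v,b. Ē[v/y] = ū ∗ H(b) ∗ ⟨S_f(ū,a) ∧ P♭(a)[v/y] ∧ D_f(ū,a,ok,y,b)⟩.

Again S_f is redundant. The assertion says that restoring y to v and the heap to a gives a state of P₁ from which the call can produce the current state. It therefore describes exactly the ok-outputs.

The err-postcondition is equivalent to

  ∃ū,a,v,b. y = v ∗ Ē = ū ∗ H(b) ∗ ⟨P♭(a)[v/y] ∧ D_f(ū,a,err,`err`,b)⟩,

which describes exactly the err-outputs. Combine P₁ and P₂ by Disj. ∎

**Proof of Theorem 1.** Soundness is Lemmas 5 and 6. For completeness, suppose γ satisfies the finite set Γ. We apply Rec once, to ⊢ (∅,∅), with two groups of specifications.

The first group is G(ρ_k,ρ_∞), with k free by Lemma 7(b). Its preconditions do not involve k.

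The second group has one member for each f(ū) : (P; Q; X) in Γ. That member has the same precondition P, and its postconditions describe the ok- and err-outputs of ρ_k(f) from P. Explicitly, with k, a and b fresh, its ok-postcondition is

  ∃a,b. H(b) ∗ ⟨P♭(a) ∧ D_f(k,ū,a,ok,ret,b)⟩,

and its err-postcondition is analogous.

In both groups, the postconditions of t_j(k) describe exactly the non-miss outputs of ρ_k(f_j) from P_j. Conditions 1 and 2 of Rec hold, the latter because ρ₀ is empty.

For condition 3, take ρ = ρ_κ and ρ⁺ = ρ_∞. In modes EX and OX, every input described by P_j is safe for ρ_∞(f_j). This holds by definition in the first group, and because γ satisfies Γ in the second. Since ρ_∞(f_j) = B_{f_j}(ρ_∞), the pair

  (x̄ = ū ∗ z̄ = null ∗ P_j, C_{f_j})

is admissible. In mode UX it is admissible by definition.

Lemma 10 derives sp_ρ of this pair from the first group at k = κ. Projecting by (1) gives the non-miss outputs of B_{f_j}(ρ_κ) = ρ_{κ+1}(f_j). These are the postconditions of t_j(κ+1), as condition 3 requires.

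Rec now yields specifications whose postconditions are the non-miss outputs of ρ_∞. The first group gives Γ_γ := G(ρ_∞,ρ_∞). By Lemma 4(b), every member of Γ follows by Cons from the second group. This proves (a), and also ⊢ (γ,Γ_γ).

For (b), suppose C satisfies (P; Q; X) under γ. Then (P,C) is admissible for ρ = ρ⁺ = ρ_∞. Apply Lemma 10 and Cons. ∎

## 6. The limits of the original rule

A call is a triple (f,d,h). It is *covered* by a specification of f if (d,h₀) ∈ In_θ for some θ and some subheap h₀ of h.

Given ρ and Γ, define the *truncation* ρ|Γ as follows. It agrees with ρ on calls covered by Γ. On any other input (d,h), its only transition is to (miss,null,h).

**Lemma 11.** The truncation ρ|Γ is an interpretation, and it satisfies Γ whenever ρ does.

*Proof.* Condition (L1) is clear. Inputs that are safe or have a non-miss transition are covered, and so are their heap extensions. Thus (L2) and (L3) are inherited from ρ. The images of the input sets of Γ are unchanged. ∎

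The recursion rule of [1, Appendix B] is as follows. For each new function f and ordinal α, choose a specification t_f(α) and a specification n_f(α) with both postconditions False. Put

  Γ(α) = Γ ∪ {t_f(β) | β < α, f new} ∪ {n_f(β) | β ≤ α, f new}.

The premises require Γ(α) to prove both t_f(α) and n_f(α) for the body of f. The conclusion adds the union over α of each family.

Call a call *live* if it has a transition under ρ_∞. Write c ≻ c′ if a partial execution of the body of c makes the call c′ directly.

**Proof of Theorem 2.** We show, by induction on the derivation of the environment, that its context is OX-valid and that no covered call begins an infinite ≻-chain of live calls. Consider an extension as above.

Define σ_n as in Lemma 6. The interpretation σ₀ OX-satisfies Γ and all the t_f(α) and n_f(α). By Lemma 5(b), so does each σ_n, and hence so does their union ρ_∞. This gives OX-validity. It also shows that no live call is covered by any n_f(α).

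Suppose c is covered by t_f(α) and c ≻ c′. We claim that Γ(α) covers c′. Otherwise, consider the first uncovered direct call in the partial execution leading to c′. Under ρ_∞|Γ(α), that execution is unchanged up to this call, and then it misses. But the truncation OX-satisfies Γ(α), so by Lemma 5(b) the body cannot miss from c. This proves the claim.

If c′ is live, it is therefore covered either by the old context Γ or by some t_{f′}(β) with β < α. Ordinals cannot decrease forever. So an infinite live chain would reach a call covered by Γ, contrary to the induction hypothesis.

Every call c of retry is live and satisfies c ≻ c. Hence no derivable specification covers any such call. ∎

## 7. Modular reasoning: proof of Theorem 3

Work in mode EX. Interpretations are over a finite set of names containing those in Γ and C.

### 7.1 Strict preconditions

Soundness is Lemma 5. For completeness, choose a model ρ of Γ and put ρ* = ρ|Γ.

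We first show that ρ* is definable. For a specification with a strict precondition, a nonempty In_θ is a singleton {(d,h)}. Its image is exactly Out_θ, so it is safe. By (L2) and (L3), the outputs from (d,h⊎g) are exactly

  {(o,w,h′⊎g) | (o,w,h′) ∈ Out_θ and h′ # g}.

This describes all transitions from covered inputs. All other inputs have just the miss transition. Since Γ is finite, Lemma 7(a) turns this description into a formula.

Apply Lemma 9 with both interpretations equal to ρ*. If a call is admissible from P, then each state of P either has an undefined argument or presents a safe, hence covered, input. So each such state satisfies ∃w̄. A ∗ True, where A is the precondition of an argument-error axiom or of a freshly renamed instance of Call for Γ. These finitely many preconditions are strict. Lemma 8 therefore supplies the hypothesis of Lemma 9.

If Γ ⊨_loc C : t, then C satisfies t under ρ*. Hence its precondition is admissible for C, and t is equivalent to the corresponding sp. Lemma 9 and Cons derive t. ∎

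### 7.2 Hiding one cell

Let Γ₀ consist of the single specification

  take() : (∃v. 0 ↦ v ∗ v ∈ ℕ; 0 ↦ 0 ∗ ret ∈ ℕ; False).

It is satisfied by `take() { r := [0]; [0] := 0; return r }`.

Call π : ℕ → ℕ a *selector* for a model ρ of Γ₀ if, for every n, take can return n from the heap {0 ↦ π(n)}. Selectors have three properties.

1. *Every model has a selector.* This follows from the UX half of the specification.
2. *Every model given by a program has a computable selector.* Its transitions are recursively enumerable, so we can search for π(n).
3. *Every π is the only selector of some model.* From a heap h with h(0) = x ∈ ℕ, allow exactly the outputs (ok,n,h[0↦0]) with π(n) = x. From any other heap h, allow only (miss,null,h). This relation is local and satisfies Γ₀.

For a computable tree T of finite sequences of naturals, let C_T be the following client.

    q := empty sequence; n := 0;
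    while q ∈ T do {
        x := nondet; [0] := x; y := take();
        while y ≠ n do skip;
        q := q extended by x; n := n + 1
    };
    set all variables z̄ of this command to 0

The sequence operations and the test q ∈ T are compiled into deterministic, terminating, error-free code that does not use the heap. Let P be 0 ↦ 0 ∗ z̄ = 0, and let t_T = (P; P; False).

In every model of Γ₀, all terminating executions from P end normally in the state where they began. Whether one exists does not depend on the other variables. So t_T holds exactly when C_T can terminate from P.

This happens exactly when some selector is not a path through T. Given such a selector, follow it until it leaves T. Conversely, the choices made in a terminating run form a sequence outside T, and property 1 lets us extend it to a selector.

Properties 1 and 3 now give

  Γ₀ ⊨_loc C_T : t_T  if and only if  T has no infinite path.  (2)

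We use three standard facts of recursion theory [14].

- Having no infinite path is Π¹₁-complete for primitive recursive trees.
- Every set recursively enumerable in true arithmetic is Δ¹₁, and so is not Π¹₁-complete.
- Some computable tree has an infinite path but no computable one (Kleene).

The first fact and (2) give Π¹₁-hardness. For membership in Π¹₁, note that locality, satisfaction of Γ₀ and satisfaction of C : t are arithmetical in ρ, by Lemmas 4 and 7. The second fact excludes any sound and complete system whose finite proofs can be checked with an oracle for arithmetic.

Finally, take T as in the third fact. Property 2 gives Γ₀ ⊨_prog C_T : t_T. By (2), the judgement fails for ⊨_loc. By Lemma 5 and the remark following it, neither ESL nor ESL⁺ derives it from Γ₀. Thus the converse of (S1) is false, whatever assertion language is used. ∎

### 7.3 Naming the behaviour

Let 𝒦 be either the class of all interpretations or the class of those given by programs. Add a predicate symbol R_f(ū,a,o,w,b) for each function, in the spirit of abstract predicates [15]. These parameters range over the graphs of members of 𝒦. Write ρ_R for the interpretation they name. It is definable by construction.

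By Lemmas 4(b) and 7(a), there is a sentence Ax_Γ saying that ρ_R satisfies Γ. Add the following rule.

**Name.** From G(ρ_R,ρ_R) ⊢ C : t, with side conditions checked over 𝒦 under the hypothesis Ax_Γ, infer Γ ⊢ C : t. The symbols R_f must not occur in Γ or t.

For soundness, let ρ ∈ 𝒦 satisfy Γ, and interpret the R_f by its graphs. Then the side conditions hold and ρ satisfies G(ρ,ρ). Lemma 5 applies.

For completeness, suppose C satisfies t = (P; Q; X) in every such ρ. Restrict the parameters to those satisfying Ax_Γ. Then (P,C) is admissible, and t is equivalent to sp_{ρ_R}(P,C). Lemma 10 and Cons give the premise of Name.

When 𝒦 is given by programs, "this transition belongs to f in the program with code e" is a recursively enumerable relation. Substitute it for R_f and quantify over program codes e. This reduces every side condition to arithmetic. When 𝒦 contains all interpretations, §7.2 shows that no such reduction exists. ∎
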